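\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\begin{document}

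\title{The limits of inference in balanced community modulated recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a community modulated recursive tree, nodes carry hidden types that influence attachment. When the communities are balanced, the limiting degree distribution is that of the uniform recursive tree (URT), and it has been open whether some other feature of the tree reveals them. We first show that, in the model of Bhamidi, Fan, Fraiman and Nobel, the law of the entire infinite history of a balanced tree is equivalent to that of a tree without communities. This holds for any number of types with positive attachment probabilities, under uniform or preferential attachment. Hence either the proportion of leaves detects the communities, or no test does. We then turn to the model of Ben-Hamou and Velona, where nodes arrive in pairs and attach to the other type with probability $q$. For every $q\in(0,1/2]$, the unlabelled tree and the URT are mutually contiguous, and consistent testing, estimation and clustering are all impossible. Finally, we determine exactly how much temporal information is needed. If the tree is inspected at times $t_1<t_2<\cdots$, then $q$ can be estimated consistently if and only if $\sum_k 1/t_k=\infty$. Any two positive values of $q$ give laws that are either equivalent or singular, according to an explicit series whose form changes at $q=(2-\sqrt2)/4$.
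\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

In the \emph{uniform recursive tree} (URT), nodes arrive one at a time and each chooses a uniform parent among the earlier ones. Bhamidi, Fan, Fraiman and Nobel~\cite{BFFN} added hidden types to this process, in analogy with the stochastic block model. We write $\ch(u)$ for the current number of children of a node $u$.

\begin{definition}[CMRT]\label{def:cmrt}
Let $p$ be a probability vector on $r\geq2$ types, let $Q=(q_{ij})$ be a stochastic matrix, and let $\alpha\in(0,\infty]$. Start from a URT on $r$ nodes, which receive the $r$ types in random order. Each new node gets type $i$ with probability $p_i$, selects a type $j$ with probability $q_{ij}$, and attaches to a node $u$ of type $j$ chosen with probability proportional to $\alpha+\ch(u)$, or uniformly if $\alpha=\infty$. The model is \emph{balanced} if $pQ=p$.
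\end{definition}

The case $\alpha=\infty$ is the \emph{community modulated recursive tree} proper, and $\alpha<\infty$ is its preferential attachment version. The basic example has two types, and a node attaches to the other type with probability $q>0$. If the two types are not equally likely, the parameters can be estimated from the degrees~\cite{BFFN}. If they are equally likely, the model is balanced and has the same local limit as the URT. The authors of~\cite{BFFN} point out that global statistics might still be informative. To investigate this case, Ben-Hamou and Velona~\cite{BV} introduced an exactly balanced variant.

\begin{definition}[BCMRT$(q)$]
Let $q\in[0,1/2]$ and $\theta=1-2q$. The nodes are the pairs $(n,\tau)$, where $n\ge1$ is the \emph{time label} and $\tau\in\{-1,1\}$ is the type. The two roots $(1,\pm1)$ are joined by the \emph{root edge}. Independently, each node $(n,\tau)$ with $n\geq2$ chooses the parent $(i,\tau')$, $i<n$, with probability
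\[
\frac{1+\theta\tau\tau'}{2(n-1)}\, .
\]
\end{definition}

When time labels are observed, $q$ can be estimated by counting the pairs of simultaneous nodes that share a parent. Without time labels, two values of $q$ can still be tested better than by guessing. Both facts are proved in~\cite{BV}, which asks whether consistent testing or estimation is possible without time labels (Question~5 there), and what carries over to the balanced CMRT (Question~6).

We answer both questions. We also consider a family of observation schemes that interpolates between seeing all time labels and seeing none.

\begin{definition}[Snapshots]
A \emph{schedule} is a sequence of integers $1=t_0<t_1<\cdots$. Block $k$ consists of the nodes with time label in $(t_k,t_{k+1}]$. These nodes are named $2t_k+1,\dots,2t_{k+1}$ in uniformly random order, and the roots are named $1,2$ in random order. Let $G_k$ map the name of each node of block $k$ to the name of its parent. We write $\bP_q$ for the law of $(G_k)_{k\ge0}$. We write $\bU$ for the corresponding law for the URT, inspected when it has $2t_0,2t_1,\dots$ nodes.
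\end{definition}

Thus the observer sees the tree at the times $t_k$ and recognises the nodes seen before, but sees neither the types nor the order of arrival inside a block. The schedule $t_k=k+1$ is the time-labelled setting of~\cite{BV}.

Two laws are \emph{equivalent} if they have the same null sets. Two sequences of laws $P_n$ and $P_n'$ are \emph{mutually contiguous} if, for all events $\cE_n$, we have $P_n(\cE_n)\to0$ exactly when $P'_n(\cE_n)\to0$. The optimal risk of a test between two laws is $\bR^\star=\frac12(1-\dtv)$.

\subsection{Main results}

In Section~\ref{sec:cmrt} we prove a dichotomy for the CMRT with positive parameters (Theorem~\ref{thm:cmrt}). If the model is not balanced, the proportion of leaves detects the communities. If it is balanced, the law of the infinite time-labelled tree is equivalent to that of the tree without communities. In particular, with two equally likely types, $q$ cannot be estimated consistently even from the whole history of the tree. The time-labelled estimation and testing results of~\cite{BV} therefore do not carry over to the CMRT.

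Section~\ref{sec:snap} treats snapshots of the BCMRT. For $a\in[0,1)$, let
\begin{equation}\label{eq:rho}
\rho_a(n)=\frac1{n^2}\sum_{i=1}^n\Big(\frac ni\Big)^{2a}\asymp
\begin{cases}
1/n&\text{if }a<1/2,\\
(\log n)/n&\text{if }a=1/2,\\
n^{2a-2}&\text{if }a>1/2.
\end{cases}
\end{equation}
Theorem~\ref{thm:snap} states that, for every schedule and all $0<q_0<q_1\le1/2$,
\[
\bP_{q_0}\text{ and }\bP_{q_1}\text{ are equivalent if }\ \sum_k\rho_{(1-2q_0)^2}(t_k)<\infty,\ \text{ and singular otherwise.}
\]
Moreover, $q$ can be estimated consistently on $[0,1/2]$ if and only if $\sum_k1/t_k=\infty$. For instance, it is enough to look at the tree at prime times, but not at times $k(\log k)^2$. Below $q=(2-\sqrt2)/4$, where $(1-2q)^2=1/2$, much sparser schedules allow testing. If $t_k\sim k^\beta$ with $\beta>1$, then $q_0$ can be tested against larger values with vanishing risk exactly when $8\beta q_0(1-q_0)\le1$.

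The series has a simple meaning. Each snapshot tells the observer that the new nodes are exactly balanced. The information in this constraint is of the order of the squared overlap between two independent colourings of the tree, and this is of order $\rho_{\theta^2}(t_k)$.

In Section~\ref{sec:unlab} we deduce that, for every $q\in(0,1/2]$, the unlabelled BCMRT$(q)$ and the unlabelled URT are mutually contiguous, with or without the root edge (Theorem~\ref{thm:unlab}). Combined with~\cite{BV}, this gives
\[
0<\liminf_{n\to\infty}\bR^\star_{q_0,q_1}\le\limsup_{n\to\infty}\bR^\star_{q_0,q_1}<\frac12\qquad\text{for all }0<q_0<q_1\le\frac12 .
\]
We also show that no clustering of the unlabelled tree is correlated with the types, however small $q>0$ is.

All the impossibility results use one second moment bound, proved in Section~\ref{sec:second}. As a first application we close the gap in Question~1 of~\cite{BV}: with time labels, the critical rate for testing $q$ against $1/2$ is $(\log n)^{-1/4}$ (Theorem~\ref{thm:rate}).

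\subsection{Open questions}
\begin{enumerate}
\item Does the optimal risk for unlabelled trees converge, and to what value? How close to optimal is the sum-of-distances statistic of~\cite{BV}?
\item Theorem~\ref{thm:cmrt} compares a CMRT with the model without communities. When are two unbalanced CMRTs equivalent to each other?
\item What is the smallest possible error of an estimator of $q$ for a given schedule? The series above suggests that counting siblings is far from optimal when $q<(2-\sqrt2)/4$.
\end{enumerate}

\subsection{Related work}

The closest works are~\cite{BFFN} and~\cite{BV}. The only lower bound on the risk in~\cite{BV} requires $1/2-q=o(n^{-1/2})$, and we know of no earlier one for fixed parameters in either model. Community recovery in growing networks is also studied by Hajek and Sankagiri~\cite{HS}, who observe the arrival times. Crane and Xu~\cite{CX} and Wang and Xu~\cite{WX} do not observe them, and work with a different model in which each community is a separate tree hidden among noise edges. The seed of a growing tree is another parameter whose influence on the unlabelled shape persists in the limit~\cite{BEMR,CDKM}.

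For the stochastic block model, Mossel, Neeman and Sly~\cite{MNS} proved contiguity with the Erd\H{o}s--R\'enyi graph below the Kesten--Stigum threshold, while the two models can be distinguished above it. Here contiguity holds for every $q>0$. Writing a second moment in terms of the overlap of two colourings is standard~\cite{MNS,BMNN}. In a growing tree this overlap evolves like the broadcasting process of~\cite{ADLV}, or like an elephant random walk~\cite{BB}, and~\eqref{eq:rho} reflects the three known regimes of those processes. Theorem~\ref{thm:snap} has the form of Kakutani's dichotomy~\cite{Kak}, although $\bP_q$ is in general not a product measure. In Lemma~\ref{lem:hell} we bound a Hellinger distance to the Poisson law through the Poincar\'e inequality. This idea is due to Kontoyiannis, Harremo\"es and Johnson~\cite{KHJ}.

\medskip
Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the fixed parameters of the model and on the schedule, but never on time. We write $H_n=\sum_{i\le n}1/i$, and $\ll$ denotes absolute continuity.

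\section{A second moment bound}\label{sec:second}

Suppose that successive observations have a reference law $U$, and that an alternative model also carries a hidden colouring. Given the past and the current colouring $\sigma$, let step $k$ of the alternative produce the observation $G$ and the colouring $\bar\sigma$ with probability $U(G\mid\text{past})L_k(G,\sigma,\bar\sigma)$. The \emph{two-replica kernel} is
\[
\cK_k\big((\sigma,\sigma'),(\bar\sigma,\bar\sigma')\big)=\sum_GU(G\mid\text{past})\,L_k(G,\sigma,\bar\sigma)L_k(G,\sigma',\bar\sigma').
\]
When these quantities depend on the past observations, we include the observations in the state. Let $L^\sigma(\bar\sigma)$ be the sum of $L_0\cdots L_{J-1}$ over all sequences of colourings from $\sigma$ to $\bar\sigma$. Then $\sum_{\bar\sigma}L^\sigma(\bar\sigma)$ is the likelihood ratio of the first $J$ observations, and for $f\geq0$,
\begin{equation}\label{eq:replica}
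\E_U\sum_{\bar\sigma,\bar\sigma'}L^\sigma(\bar\sigma)L^{\sigma'}(\bar\sigma')f(\bar\sigma,\bar\sigma')=\cK_0\cdots\cK_{J-1}f(\sigma,\sigma').
\end{equation}
The next lemma bounds such products. In applications, $W$ is the overlap of the two colourings and $N_k$ is the number of nodes.

\begin{lemma}\label{lem:second}
Let $1\le N_0<\dots<N_J$ be integers, put $m_k=N_{k+1}-N_k$, and assume $\sum_k(m_k/N_k)^2\le2$. Let $a\in[0,1)$, $B>0$ and $b_k,\gamma_k\ge0$. Let $\cK_0,\dots,\cK_{J-1}$ be nonnegative kernels between finite sets of states, and let $W$ be an $\R^d$-valued function of the state. Assume that for each $k<J$ and each state $z$ at step $k$, with $R=W(z)/N_k$, there is $\mu\in\R^d$ such that $|\mu|\le am_k|R|$ and, for all $s\in\R^d$,
\begin{equation}\label{eq:hyp}
\sum_{z'}\cK_k(z,z')e^{\langle s,W(z')-W(z)\rangle}\le\exp\Big(\gamma_k+b_k|R|^2+\langle s,\mu\rangle+\frac B2m_k|s|^2\Big).
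\end{equation}
Put
\[
S=\sum_{k=0}^Jb_k\rho_a(N_k),\qquad\Lambda=\sum_{k=0}^J\frac{b_k}{N_k^2}\Big(\frac{N_k}{N_0}\Big)^{2a}\le\frac S{N_0}.
\]
If $S\le1/(64B)$, then
\[
\cK_0\cdots\cK_{J-1}\big[e^{b_J|W|^2/N_J^2}\big](z)\le\exp\Big(\sum_k\gamma_k+32dBS+16\Lambda|W(z)|^2\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
The bound $\Lambda\le S/N_0$ follows from $N_0^{1-2a}\le\sum_{n\le N_0}n^{-2a}$. For a standard Gaussian vector $g$ we have $e^{\lambda|x|^2}=\E e^{\sqrt{2\lambda}\langle g,x\rangle}$. Apply~\eqref{eq:hyp} with $s=\sqrt{2\lambda}\,g$ and integrate over $g$. For $0\le2Bm_k\lambda<1$ this gives
\begin{equation}\label{eq:gauss}
\cK_k\big[e^{\lambda|W|^2}\big]\le\frac{e^{\gamma_k}}{(1-2Bm_k\lambda)^{d/2}}\exp\left\{\left(\frac{b_k}{N_k^2}+\lambda\,\frac{(1+am_k/N_k)^2}{1-2Bm_k\lambda}\right)|W|^2\right\}.
\end{equation}
Let $\lambda_J=b_J/N_J^2$, and let $\lambda_k$ be the coefficient of $|W|^2$ on the right of~\eqref{eq:gauss} when $\lambda=\lambda_{k+1}$. Let $\bar\lambda_k$ solve the same recursion without the denominator $1-2Bm_k\lambda$. Since $2\log(1+ax)\le2a\log(1+x)+x^2$ for $x\ge0$, and $e^2<8$,
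\[
\bar\lambda_k\le8\sum_{i\ge k}\frac{b_i}{N_i^2}\Big(\frac{N_i}{N_k}\Big)^{2a}.
\]
As $\sum_{k<i}m_kN_{k+1}^{-2a}\le\sum_{n\le N_i}n^{-2a}$, it follows that $\sum_km_k\bar\lambda_{k+1}\le8S$. If $\lambda_l\le2\bar\lambda_l$ for all $l>k$, then
\[
\prod_{l=k}^{J-1}(1-2Bm_l\lambda_{l+1})\ge1-32BS\ge\frac12,
\]
and hence $\lambda_k\le2\bar\lambda_k$. By downward induction both bounds hold for all $k$, and in particular $\lambda_0\le16\Lambda$. Iterating~\eqref{eq:gauss} and using $(1-32BS)^{-d/2}\le e^{32dBS}$ completes the proof.
\end{proof}

With time labels, $q$ can be tested against $1/2$ with vanishing risk when $(1/2-q)(\log n)^{1/4}\to\infty$, see~\cite{BV}. This rate cannot be improved.

\begin{theorem}\label{thm:rate}
For the time-labelled BCMRT of size $2n$, if $(1/2-q^{(n)})(\log n)^{1/4}\to0$, then $\bR^\star_{q^{(n)},1/2}\to1/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
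Take $t_k=k+1$, $N_k=2t_k$, $U=\bP_{1/2}$ and $W=\langle\sigma,\sigma'\rangle$. Write $\pi_v$ for the parent of $v$. The two new nodes get the types $\tau=\pm(1,-1)$, and $L_k=\frac12\prod_v(1+\theta\tau_v\sigma_{\pi_v})$. Since $\sigma$ and $\sigma'$ sum to zero, the left side of~\eqref{eq:hyp} equals
\[
\frac12\sum_{\omega=\pm1}(1+\theta^2\omega R)^2e^{2s\omega}\le\cosh(2s+2\theta^2R)\le e^{4\theta^4R^2+4s^2}.
\]
Apply Lemma~\ref{lem:second} with $J=n-1$, $a=0$, $B=4$, $b_k=4\theta^4$ for $k<J$, and $b_J=0$. Then $S=2\theta^4H_{n-1}\to0$. By~\eqref{eq:replica}, the second moment of the likelihood ratio is at most $e^{160S}\to1$, so the total variation distance tends to $0$.
\end{proof}

\section{Testing in time-labelled CMRT}\label{sec:cmrt}

Let $P$ be the law of the infinite tree of Definition~\ref{def:cmrt}, with nodes labelled by order of arrival and with types erased. Let $U$ be the law of the tree with the same start in which each new node chooses its parent among \emph{all} nodes, with probability proportional to $\alpha+\ch(u)$. For $\alpha=\infty$ this is the URT.

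\begin{theorem}\label{thm:cmrt}
Let $\alpha\in(0,\infty]$ and assume that all $p_i$ and $q_{ij}$ are positive.
\begin{enumerate}
\item[$(i)$] If $pQ=p$, then $P$ and $U$ are equivalent.
\item[$(ii)$] If $pQ\ne p$, then the limiting proportion of leaves is larger under $P$ than under $U$, and the two laws are singular.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cmrt}]
Put $\nu=1/(1+\alpha)\in[0,1)$. Statement $(ii)$ follows from the limiting degree distributions in~\cite[Section 3]{BFFN}. By those results, the proportion of leaves converges in probability to
\[
\sum_ip_i\,\phi\big((pQ)_i/p_i\big),\qquad\text{where }\ \phi(x)=\frac{1-\nu+\nu x}{1-\nu+x}.
\]
Under $U$ the limit is $\phi(1)$. Since $\phi$ is strictly convex, $(ii)$ follows from Jensen's inequality. From now on, assume $pQ=p$.

\smallskip
\emph{Step 1: notation.} Give node $u$ the weight $w_u=1-\nu+\nu\ch(u)$. With $n$ nodes the total weight is $n-\nu$. For a colouring $\sigma$, let $\hat p_i$ be the fraction of the weight carried by type $i$, and put $g(i)=p_i/\hat p_i-1$. The type of the next parent has law $pQ=p$. One step of the CMRT can therefore be generated as follows: choose the parent $u$ with probability $(1+g(\sigma_u))w_u/(n-\nu)$, and then draw the new type $\tau$ from $Q^*(\sigma_u,\cdot)$, where $Q^*(j,i)=p_iq_{ij}/p_j$. In the notation of Section~\ref{sec:second}, $L_n=(1+g(\sigma_u))Q^*(\sigma_u,\tau)$.

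Let the coordinates of $\psi:\{1,\dots,r\}\to\R^{r-1}$ form an orthonormal basis of the centred functions in $L^2(p)$. The matrix $Q^*$ preserves $p$ and has positive entries, so $Q^*\psi=A\psi$ for a matrix $A$ of operator norm less than $1$. Put $\bar A=\nu I+(1-\nu)A\otimes A$. Fix $a\in(1/2,1)$ with $a\ge\nu+(1-\nu)\|A\|^2\ge\|\bar A\|$, and let $\beta=(1-a)/11$.

Call a colouring of the tree with $n$ nodes \emph{regular} if $\max_i|\hat p_i-p_i|\le\kappa$, where $\kappa=n^{\beta-1/2}$. The vector $(n-\nu)\hat p$ has bounded i.i.d.\ increments with mean $p$. By Hoeffding's inequality, the true colouring is almost surely regular from some time on.

\smallskip
\emph{Step 2: one step of two replicas.} Let $n$ be large, let $\sigma,\sigma'$ be regular, and put
\[
W=\sum_uw_u\,\psi(\sigma_u)\otimes\psi(\sigma'_u),\qquad R=W/n .
\]
Let $\hat\pi$ be the law of $(\sigma_u,\sigma_u')$ when $u$ is chosen proportionally to $w_u$. Its marginals are within $\kappa$ of $p$, and $\hat\pi(\psi\otimes\psi)=R+O(1/n)$. Expanding in the basis $(1,\psi)\otimes(1,\psi)$ gives $|\hat\pi-p\otimes p|\le C(|R|+\kappa)$. Also $|g|\le C\kappa$ and $\hat p(g)=0$, so $p(g)=O(\kappa^2)$. The same holds for the function $g'$ associated with $\sigma'$. Hence the total mass of the two-replica kernel is
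\[
\hat\pi\big((1+g)\otimes(1+g')\big)=1+\hat\pi(g\otimes g')=1+O\big(\kappa^2(|R|+\kappa)\big).
\]
The increment of $W$ is $\nu\,\psi(\sigma_u)\otimes\psi(\sigma'_u)+(1-\nu)\psi(\tau)\otimes\psi(\tau')$, which is bounded. Since $p(\psi)=0$, its mean under the normalised kernel is
\[
(1+O(\kappa^2))\,\bar A\,\hat\pi\big((1+g)\psi\otimes(1+g')\psi\big)=\bar AR+O\big(\kappa(|R|+\kappa)\big).
\]
We use Hoeffding's lemma, and the bound $\langle s,y\rangle\le|s|^2+|y|^2$ for the error term. As $R$ is bounded, the logarithm of the left side of~\eqref{eq:hyp} is at most
\[
C\kappa^2(|R|+\kappa)+\langle s,\bar AR\rangle+C|s|^2 .
\]
Finally, $\kappa^2|R|\le n^{-1-\beta}+n^{5\beta-1}|R|^2$ and $\kappa^3\le n^{-1-\beta}$. So~\eqref{eq:hyp} holds with $\gamma_n=Cn^{-1-\beta}$ and $b_n=Cn^{5\beta-1}$. If we replace $L_n$ by $0$ whenever the current colouring is not regular, it holds for all states.

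\smallskip
\emph{Step 3: $P\ll U$.} Fix a tree $T$ with $j$ nodes, $j$ large. Let $P^{T,\sigma}$ be the law of the future tree given $T$ and the colouring $\sigma$, restricted to the event that the colouring is regular at all times $n\ge j$. This is a sub-probability measure. Its finite-time densities with respect to $U(\cdot\mid T)$ form a martingale, and they are dominated by the likelihood ratios built from the modified $L_n$. In Lemma~\ref{lem:second}, started from $N_0=j$, we have $\sum\gamma_n=o(1)$, $S=o(1)$ and $\Lambda=O(j^{5\beta-2})$ as $j\to\infty$, uniformly in the final time. The martingale is thus bounded in $L^2$. So $P^{T,\sigma}$ has a density $L^\sigma$, and
\begin{equation}\label{eq:cmrt2}
\E_U\big[L^\sigma L^{\sigma'}\mid T\big]\le\exp\big(o(1)+Cj^{5\beta-2}|W|^2\big).
\end{equation}
If $U(\cE)=0$, it follows that $P(\cE)$ is at most the probability that regularity fails at some time $n\geq j$. Letting $j\to\infty$ gives $P(\cE)=0$.

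\smallskip
\emph{Step 4: $U\ll P$.} Under $U$, one step increases $\sum_uw_u^2$ on average by at most $1+2\nu\sum_uw_u^2/(n-\nu)$. Hence $\E_U\sum_uw_u^2\le Cj^{1+\nu}\le Cj^{2-11\beta}$ at time $j$. With $U$-probability tending to $1$, the tree $T$ at time $j$ therefore satisfies $\sum_uw_u^2\le j^{2-7\beta}$ and has at least $j/3$ leaves.

Given such a tree, draw a colouring $\sigma$ as follows. Give the first $r$ nodes distinct types, and give the others i.i.d.\ types with law $p$. With probability $1-o(1)$, we have $|\hat p-p|\le j^{-3\beta}$ and each type has at least $cj$ leaves. On this event, recolour at most $Cj^{1-3\beta}$ leaves, none among the first $r$ nodes, so that $|\hat p-p|\le C/j$. Let $\bar L$ be the average of $L^\sigma$ over this random colouring.

By Hoeffding's inequality, $\E_U[\bar L\mid T]=1-o(1)$. For two independent copies $\sigma,\sigma'$ we have $|W|\le|W_0|+Cj^{1-3\beta}$, where $W_0$ is a sum of independent centred vectors of norms at most $Cw_u$. The coordinates of $W_0$ are sub-Gaussian with variance factor $Cj^{2-7\beta}$. So~\eqref{eq:cmrt2} gives $\E_U[\bar L^2\mid T]\le1+o(1)$. Both estimates are uniform in $T$.

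Now let $P(\cE)=0$. Since all $p_i$ and $q_{ij}$ are positive, each pair $(T,\sigma)$ above occurs with positive probability in the CMRT. Hence $\bar L=0$ almost everywhere on $\cE$, and
\[
U(\cE\mid T)\le\E_U\big[(\bar L-1)^2\mid T\big]=o(1).
\]
Letting $j\to\infty$ gives $U(\cE)=0$.
\end{proof}

\section{Inference and testing from snapshots of BCMRT}\label{sec:snap}

\begin{theorem}\label{thm:snap}
Fix any schedule $(t_k)$.
\begin{enumerate}
\item[$(i)$] Let $0<q_0<q_1\le1/2$ and $a=(1-2q_0)^2$. If $\sum_k\rho_a(t_k)<\infty$, then $\bP_{q_0}$ and $\bP_{q_1}$ are equivalent. Otherwise they are singular.
\item[$(ii)$] There are estimators $\hat q_J(G_0,\dots,G_{J-1})$ that converge in probability to $q$ for every $q\in[0,1/2]$ if and only if $\sum_k1/t_k=\infty$.
\end{enumerate}
\end{theorem}

The ``only if'' part of $(ii)$ follows from $(i)$ by taking $a<1/2$. We use the notation
\[
\ell_k=t_{k+1}-t_k,\qquad N_k=2t_k,\qquad m_k=2\ell_k,\qquad\eps_k=\ell_k/t_k,
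\]
and drop the index $k$ when a single block is considered. The $m$ nodes of that block are \emph{new}, and the $N$ earlier nodes are \emph{old}. The types of the old nodes are denoted by $\sigma$ and those of the new nodes by $\tau$. Both vectors are \emph{balanced}, meaning that they sum to zero. The parent of $v$ is $\pi_v$, and $\cF_t$ is the full history up to time $t$, including types.

\subsection{The divergent case}

Fix $x\in[0,1)$. Let $f_w(u)=x^{d}$ if $u$ is a descendant of $w$ at distance $d\ge0$, and $f_w(u)=0$ otherwise. On the nodes present at time $t$, define the matrix $\Gamma(u,u')=\sum_wf_w(u)f_w(u')$. For $x=0$ it is the identity. Put
\[
D_w(t)=\sum_uf_w(u)\sigma_u,\qquad D_w^+(t)=\sum_uf_w(u)^2,\qquad A_t=\frac{\sigma^{\mathsf T}\Gamma\sigma}{N^2}=\frac1{N^2}\sum_wD_w(t)^2 .
\]
The nonzero terms in $\Gamma(u,u')$ form a geometric sequence with ratio $x^2$. Hence the Frobenius norm satisfies
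\begin{equation}\label{eq:frob}
\|\Gamma\|^2\le(1-x^2)^{-2}\sum_wD_w^+(t)^2 .
\end{equation}

Let $\bar\Gamma=\Pi\Gamma\Pi$, where $\Pi$ is the orthogonal projection onto the vectors with sum zero, and extend $\bar\Gamma$ by $0$ when one of its arguments is new. A new node $v$ with time label $i$ has an old parent with probability $p_v=t/(i-1)$. For a block with $\ell_k\le t_k$, define
\[
X_k=-\Big(\sum_vp_v^2\Big)^{-1}\sum_{v\ne v'}\bar\Gamma(\pi_v,\pi_{v'}),
\]
where the sums are over new nodes. The prefactor is deterministic, so $X_k$ is a function of $G_0,\dots,G_k$. For $x=0$ and $\ell_k=1$ it is a centred version of the sibling statistic of~\cite{BV}.

\begin{lemma}\label{lem:stat}
We have $\E_q[X_k\mid\cF_{t_k}]=\theta^2A_{t_k}$ and $\Var_q(X_k\mid\cF_{t_k})\le C\|\Gamma\|^2/N_k^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
Index the new nodes by time label and type. Given $\cF_t$, their parents are independent, and $\P(\pi_v=u)=p_v(1+\theta\tau_v\sigma_u)/N$ for old $u$. Since $\bar\Gamma$ annihilates constants and $\Pi\sigma=\sigma$,
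\[
\E\,\bar\Gamma(u,\pi_{v'})=\theta p_{v'}\tau_{v'}\frac{(\bar\Gamma\sigma)(u)}N,\qquad\E\,\bar\Gamma(\pi_v,\pi_{v'})=\theta^2p_vp_{v'}\tau_v\tau_{v'}A_t .
\]
Nodes arrive in pairs of opposite types, so $\sum_{v'\ne v}p_{v'}\tau_{v'}=-p_v\tau_v$. This gives the mean. It also shows that, in the Hoeffding decomposition of $\sum_{v\neq v'}\bar\Gamma(\pi_v,\pi_{v'})$, the term depending only on $\pi_v$ has variance at most $4\E[(\bar\Gamma\sigma)(\pi_v)^2]/N^2\le8\|\Gamma\|^2/N^2$. Each of the $\binom m2$ second order terms has variance at most $16\|\Gamma\|^2/N^2$. Finally, $\sum_vp_v^2\ge m/4$.
\end{proof}

\begin{lemma}\label{lem:signal}
Let $a=x^2\in[1/2,1)$. Then $\E_q\|\Gamma\|^2\le CN^2\rho_a(t)$ for every $q$. Moreover:
\begin{enumerate}
\item[$(a)$] if $\theta<x$, then $\E_qA_t=o(\rho_a(t))$;
\item[$(b)$] if $\theta=x$, then for each $\delta>0$ there is $c>0$ with $\P_q(A_t\ge c\rho_a(t))\ge1-\delta$ for all large $t$.
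\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:signal}]
Let $w$ have time label $i\le t$. Summing over the two nodes that arrive at time $t+1$, we find
\[
\E[D_w(t+1)\mid\cF_t]=\Big(1+\frac{x\theta}t\Big)D_w(t),\qquad\E[D^+_w(t+1)\mid\cF_t]=\Big(1+\frac at\Big)D^+_w(t),
\]
and both conditional variances are at most $D_w^+(t)/t$. Put $e(i,t)=\prod_{l=i}^{t-1}(1+a/l)\asymp(t/i)^a$. Then $D_w^+(t)/e(i,t)$ is a martingale started at $1$, and its increment at time $t$ has variance at most $Ct^{-1}(i/t)^a$. Hence $\E D_w^+(t)^2\le C(t/i)^{2a}$, and the first claim follows from~\eqref{eq:frob}.

If $\theta<x$, choose $a'$ with $\max(x\theta,a/2)<a'<a$. We have
\[
\E D_w(t+1)^2\le(1+a'/t)^2\,\E D_w(t)^2+Ct^{-1}(t/i)^a,
\]
so $\E D_w(t)^2\le C(t/i)^{2a'}$. Therefore $\E A_t\le C\rho_{a'}(t)=o(\rho_a(t))$, because $a\ge1/2$.

If $\theta=x$, let $\xi_i(t)=D_{(i,1)}(t)/e(i,t)$. This is a martingale started at $1$, with the same bound on the increments as above. For $i\le i'\le t$, the Cauchy--Schwarz inequality gives
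\[
\Cov(\xi_i(t),\xi_{i'}(t))=\E\big[(\xi_i(t)-\xi_i(i'))(\xi_{i'}(t)-1)\big]\le C(i/i')^{a/2}.
\]
So, for $I\le t$, the sum $\sum_{i\le I}\xi_i(t)/i$ has mean $H_I$ and variance at most $CH_I$. With probability at least $1-C/H_I$ it exceeds $H_I/2$. On that event $\sum_{i\le I}\xi_i(t)^2/i\ge H_I/4$, and
\[
A_t\ge ct^{2a-2}\sum_{i\le I}i^{-2a}\xi_i(t)^2\ge ct^{2a-2}I^{1-2a}H_I .
\]
Take $I=t$ if $a=1/2$, and take $I$ to be a large constant if $a>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:snap}, divergent case]
Along the indices with $\ell_k>t_k$, the times $t_k$ grow at least geometrically. These indices contribute a finite amount to each series, and we discard them. All sums below are over the remaining $k<J$.

Suppose that $\sum1/t_k=\infty$ and take $x=0$, so that $A_t=\|\Gamma\|^2/N^2=1/N$. The variables $X_k-\theta^2A_{t_k}$ are martingale differences. By Lemma~\ref{lem:stat}, the ratio $\sum X_k/\sum N_k^{-1}$ has mean $\theta^2$ and variance $O(1/\sum t_k^{-1})$. This gives a consistent estimator of $q$, and also proves singularity in $(i)$ when $a<1/2$.

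Suppose now that $a\ge1/2$ and $\Sigma_J=\sum\rho_a(t_k)\to\infty$. Take $x=1-2q_0$. By the two lemmas, under both hypotheses,
\[
\frac1{\Sigma_J}\sum X_k=\frac{\theta^2}{\Sigma_J}\sum A_{t_k}+O_{\P}\big(\Sigma_J^{-1/2}\big).
\]
Under $q_1$ this tends to $0$ in probability, by Lemma~\ref{lem:signal}$(a)$. Under $q_0$, take $\delta$ and $c$ as in Lemma~\ref{lem:signal}$(b)$, and apply Markov's inequality to $\sum\rho_a(t_k)\ind\{A_{t_k}<c\rho_a(t_k)\}$. It shows that $\sum A_{t_k}\ge c\Sigma_J/2$ with probability at least $1-2\delta-o(1)$. As $\delta$ is arbitrary, $\dtv(\bP_{q_0},\bP_{q_1})=1$.
\end{proof}

\subsection{The convergent case}

Fix $q\in(0,1/2]$. Call a schedule \emph{admissible} for $q$ if $\sum_k\rho_{\theta^2}(t_k)<\infty$ and $\eps_k=O(t_k^{-2/K})$ for some integer $K\geq2$. Any schedule with a convergent series becomes admissible after adding the times $i^{K/2}$, $i\ge1$, for a large even $K$. For an admissible schedule, put
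\[
\zeta_k=1/t_k+\eps_k^2 .
\]
Then $\sum_k\zeta_k<\infty$, because $1/t\le\rho_{\theta^2}(t)$ and $\eps_k^2\le C\ell_kt_{k+1}^{-1-2/K}$.

A value $g$ of the observations up to time $t_j$ is \emph{feasible} if it has positive probability under $\bP_q$. This notion does not depend on $q\in(0,1/2]$.

\begin{proposition}\label{prop:main}
For an admissible schedule, $\bP_q\ll\bU$. Moreover, there are $\delta_j'\to0$ such that, for every feasible value $g$ of the observations up to time $t_j$ and every event $\cE$,
\begin{equation}\label{eq:reverse}
\bP_q(\cE\mid g)=0\quad\Longrightarrow\quad\bU(\cE\mid g)\le\delta_j' .
\end{equation}
This implication remains true, with the same $\delta'_j$, if $t_1,\dots,t_{j-1}$ are deleted from the schedule.
\end{proposition}

We first complete the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:snap}, convergent case]
Deleting times from a schedule amounts to a further random renaming of the nodes, and this preserves equivalence. We may thus assume that the schedule is admissible for $q_0$, and hence for $q_1$. Let $\Omega$ be the event that all initial segments of the observations are feasible. If $\bP_{q_0}(\cE)=0$, then $\bU(\cE\cap\Omega)\le\delta_j'$ for all $j$, so $\bU(\cE\cap\Omega)=0$. It follows that $\bP_{q_1}(\cE)=\bP_{q_1}(\cE\cap\Omega)=0$. The same argument applies with $q_0$ and $q_1$ exchanged.
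\end{proof}

To prove Proposition~\ref{prop:main}, we replace the BCMRT by a process whose likelihood is explicit. Let $F$ be the rooted forest induced on the new nodes of a block. Under $\bU$ the $G_k$ are independent, and given $F$, the roots of $F$ choose independent uniform old parents. Call $F$ \emph{good} if all its components have at most $K$ nodes and at least half of its nodes are isolated.

To \emph{broadcast} means to give each node the type of its parent with probability $1-q$ and the other type otherwise, independently. Given a balanced $\sigma$, one block of the \emph{auxiliary process} is generated as follows.
\begin{enumerate}
\item Draw $F$ as under $\bU$, conditioned to be good.
\item Given $F$, attach its roots to independent uniform old nodes, broadcast the types from the old nodes to the new ones, and condition on the event that $M=\sum_v\tau_v$ is zero.
\end{enumerate}
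Before the conditioning, the roots of $F$ have independent uniform types, so $Z_F=\P(M=0\mid F)$ does not depend on $\sigma$. As reference law we take $\bU$ with all forests conditioned to be good. Then
\[
L_k=\frac{\ind\{M=0\}}{Z_F}\prod_{v\text{ new}}\frac{1+\theta\bar\sigma_v\bar\sigma_{\pi_v}}2,\qquad\bar\sigma=(\sigma,\tau).
\]

Let $h(\mu,\mu')^2=\sum(\sqrt\mu-\sqrt{\mu'})^2$. The Hellinger distance $h$ is a metric, it does not increase under Markov kernels, and $h^2/2\le\dtv\le h$. The next two lemmas hold for all large $k$ and are proved in Section~\ref{sec:block}.

\begin{lemma}\label{lem:hell}
Under $\bU$, the forest $F$ is good with probability at least $1-C\zeta_k$. For every balanced $\sigma$, the laws of $(G_k,\tau)$ in the BCMRT and in the auxiliary process satisfy $h^2\le C\zeta_k$.
\end{lemma}

\begin{lemma}\label{lem:block}
Let $F$ be good, let $\sigma,\sigma'$ be balanced, and put $R=\langle\sigma,\sigma'\rangle/N$. Attach the roots of $F$ to independent uniform old nodes. On the resulting tree, run two independent broadcasts $\tau,\tau'$ from $\sigma,\sigma'$, with sums $M,M'$. Then there is $\mu$ with $|\mu|\le\theta^2m|R|$ such that, for all $s\in\R$,
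\[
Z_F^{-2}\,\E\big[\ind\{M=M'=0\}\,e^{s\langle\tau,\tau'\rangle}\big]\le\exp\big(CR^2+s\mu+Cms^2\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $j$ be large and let $\sigma$ be a balanced colouring at time $t_j$. Let $P_j^\sigma$ and $\tilde P_j^\sigma$ be the laws of $(G_k)_{k\ge j}$ for the BCMRT and for the auxiliary process started from $\sigma$. Let $U_j$ be the law of the same sequence under $\bU$, and let $\tilde U_j$ be $U_j$ conditioned on all forests being good. None of these laws depends on the tree at time $t_j$ or on $t_1,\dots,t_{j-1}$.

Lemma~\ref{lem:hell} is uniform in $\sigma$. So the Hellinger affinity of the two processes, with types included, is at least $\prod_{k\ge j}(1-C\zeta_k)$. Consequently there are $\delta_j\to0$ with
\begin{equation}\label{eq:tv}
\dtv(P_j^\sigma,\tilde P_j^\sigma)\le\delta_j,\qquad\dtv(U_j,\tilde U_j)\le\delta_j,
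\end{equation}
and the first bound also holds jointly with the types.

Condition on all the forests. By Lemma~\ref{lem:block}, Lemma~\ref{lem:second} applies to $N_j<\dots<N_J$ with $W=\langle\sigma,\sigma'\rangle$, $a=\theta^2$, $\gamma_k=0$, and $b_k=C$ for $k<J$. We choose $b_J=1/(j\rho_{\theta^2}(N_J))$. Then $S\to0$ as $j\to\infty$, uniformly in $J$. Averaging over the forests and increasing $\delta_j$ if needed, we get
\begin{equation}\label{eq:L2}
\cK_j\cdots\cK_{J-1}\big[e^{b_JW^2/N_J^2}\big](\sigma,\sigma')\le\exp\Big(\delta_j+\delta_j\frac{\langle\sigma,\sigma'\rangle^2}{N_j}\Big).
\end{equation}

By~\eqref{eq:replica} and~\eqref{eq:L2} with $\sigma'=\sigma$, the likelihood ratios of $\tilde P_j^\sigma$ with respect to $\tilde U_j$ form a martingale bounded in $L^2$. Thus $\tilde P_j^\sigma\ll\tilde U_j\ll U_j$. Every feasible $g$ has positive probability under $\bU$. Hence, by~\eqref{eq:tv}, $\bU(\cE)=0$ implies $\bP_q(\cE)\le\delta_j$ for all large $j$. This proves $\bP_q\ll\bU$.

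Now let $g$ be feasible and suppose that $\bP_q(\cE\mid g)=0$. Having fixed $g$, we regard $\cE$ as an event for $(G_k)_{k\geq j}$. Choose time labels compatible with $g$. They split the nodes into $t_j$ pairs. As $q>0$, each of the $2^{t_j}$ colourings $\sigma$ with opposite types in every pair has positive probability given $g$. For each of them $P_j^\sigma(\cE)=0$, and so $\tilde P_j^\sigma(\cE)\le\delta_j$.

Let $\bar P$ be the average of $\tilde P_j^\sigma$ over these colourings. For two independent such colourings, $\langle\sigma,\sigma'\rangle$ is twice a sum of $t_j$ independent uniform signs. By~\eqref{eq:L2}, the second moment of $d\bar P/d\tilde U_j$ is at most $e^{\delta_j}(1-4\delta_j)^{-1/2}$. Hence $\dtv(\bar P,\tilde U_j)\le C\sqrt{\delta_j}$, and $U_j(\cE)\le2\delta_j+C\sqrt{\delta_j}$. This is~\eqref{eq:reverse}, and the argument did not involve $t_1,\dots,t_{j-1}$.
\end{proof}

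\subsection{Estimates for one block}\label{sec:block}

Since $\sum_k\eps_k=\infty$ for every schedule, a coupling with error of order $\eps_k$ per block would be useless. This is why Lemma~\ref{lem:hell} is stated for the squared Hellinger distance.

\begin{proof}[Proof of Lemma~\ref{lem:hell}]
We may assume $\eps\le1$.

\smallskip
\emph{Step 1: bad forests.} In both the BCMRT and the URT, before renaming, new nodes choose their parents independently. Each chooses any given node with probability at most $1/t$, and some new node with probability at most $\eps$. So the number $e(F)$ of edges of $F$ satisfies
\begin{equation}\label{eq:edges}
\E\big[(e(F)/m)^2\big]\le\eps/m+\eps^2\le\zeta .
\end{equation}
If fewer than half of the nodes are isolated, then $e(F)>m/4$, which has probability at most $16\zeta$. The expected number of subtrees of $F$ with $K+1$ nodes is at most $C\ell^{K+1}t^{-K}=C\ell\eps^K\le C/t$. In both models, $F$ is thus good with probability at least $1-C\zeta$.

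\smallskip
\emph{Step 2: reduction to component counts.} In the BCMRT and in the auxiliary process, given $(F,\tau)$, the roots $v$ of $F$ independently choose an old parent $u$ with probability $(1+\theta\tau_v\sigma_u)/N$. Both laws of $(F,\tau)$ are invariant under renaming. For an isomorphism class $\fa$ of typed rooted trees, let $Y_\fa$ be the number of components of $(F,\tau)$ in that class. Since $\tau$ is balanced, the counts with $|\fa|\ge2$ determine the number of isolated nodes of each type. It is therefore enough to compare these counts. By Step 1, at a cost $C\sqrt\zeta$ in Hellinger distance, we may keep only $Y=(Y_\fa)_{2\le|\fa|\le K}$.

\smallskip
\emph{Step 3: Poisson approximation.} Consider the BCMRT before renaming, and fix $\fa$ with $n=|\fa|\in\{2,\dots,K\}$. A \emph{copy} of $\fa$ is a tree on $n$ new nodes, isomorphic to $\fa$, whose time labels increase strictly away from its root. It need not be present in $F$. Let $I_\fa$ count the copies all of whose nodes are isolated in $F$, and put
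\[
V_\fa=t^{1-n}b_\fa I_\fa,\qquad b_\fa=\prod_{\{v,v'\}\text{ edge of }\fa}\frac{1+\theta\tau_v\tau_{v'}}2>0 .
\]
Adding the edges of such a copy to $F$ multiplies the probability of $F$ by exactly $t^{1-n}b_\fa$. It increases $Y$ by the unit vector $1_\fa$, and is undone by deleting the edges of one component of class $\fa$. Hence
\begin{equation}\label{eq:switch}
(y_\fa+1)\,\P(Y=y+1_\fa)=\E\big[V_\fa\ind\{Y=y\}\big].
\end{equation}

Let $\mathrm{Po}$ be the law of independent Poisson variables with means $\lambda_\fa>0$, and let $\phi$ be the density of $Y$ with respect to $\mathrm{Po}$. Then~\eqref{eq:switch} reads $\phi(y+1_\fa)=\phi(y)\E[V_\fa\mid Y=y]/\lambda_\fa$, both sides being zero when $\phi(y)=0$. The Poisson Poincar\'e inequality~\cite{Kla}, tensorised, states that $\Var_{\mathrm{Po}}(f)\le\sum_\fa\lambda_\fa\E_{\mathrm{Po}}[(f(\cdot+1_\fa)-f)^2]$. Apply it to $f=\sqrt\phi$, and use $|\sqrt z-1|\le|z-1|$ and Jensen's inequality. This gives
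\begin{equation}\label{eq:poincare}
h(\text{law of }Y,\mathrm{Po})^2\le2\Var_{\mathrm{Po}}(\sqrt\phi)\le2\sum_\fa\frac{\E[(V_\fa-\lambda_\fa)^2]}{\lambda_\fa}.
\end{equation}

To compute $\E V_\fa$, write $i_v$ for the time label of $v$. The nodes of a given set $\cC$ of size $n$ are all isolated with probability
\[
\prod_{v\in\cC}\frac t{i_v-1}\prod_{\substack{u\text{ new}\\u\notin\cC}}\Big(1-\sum_{v\in\cC:\,i_v<i_u}\frac{1+\theta\tau_u\tau_v}{2(i_u-1)}\Big)=\Big(\frac t{t+\ell}\Big)^n\big(1+O(1/t)\big).
\]
Indeed, the terms in $\theta$ cancel between the two nodes $u$ with the same time label, so the logarithm of the second product is $-\sum_{v\in\cC}\log((t+\ell)/i_v)+O(1/t)$. The number of copies is $\ell^n\iota_\fa/|\Aut\fa|+O(\ell^{n-1})$, where $\iota_\fa$ is the fraction of orderings of the nodes of $\fa$ that increase away from the root. We therefore choose
\[
\lambda_\fa=\frac{b_\fa\iota_\fa}{|\Aut\fa|}\;t\Big(\frac\ell{t+\ell}\Big)^n\asymp\ell\eps^{n-1},
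\]
and obtain $|\E V_\fa-\lambda_\fa|\le C\eps^{n-1}$.

Resampling the parent of one node changes $F$ with probability at most $2\eps$. It changes whether a node is isolated for at most three nodes, so it changes $V_\fa$ by at most $C\eps^{n-1}$. The Efron--Stein inequality~\cite{Ste} gives $\Var V_\fa\le C\ell\eps^{2n-1}$. Each term in~\eqref{eq:poincare} is thus at most $C(\eps^n+\eps^{n-1}/\ell)\le C\zeta$.

The same argument applies to the URT and to classes $\bar\fa$ of untyped trees. Adding a copy now multiplies the probability by $N^{1-n}$. The nodes of a given set are isolated with probability $(N/(N+m))^n(1+O(1/t))$, and there are $m^n\iota_{\bar\fa}/|\Aut\bar\fa|+O(m^{n-1})$ copies. So the untyped counts are within $C\sqrt\zeta$ of independent Poisson variables with means
\[
\lambda_{\bar\fa}=\frac{\iota_{\bar\fa}}{|\Aut\bar\fa|}\;2t\Big(\frac\ell{t+\ell}\Big)^n .
\]
Broadcasting on $\bar\fa$ from a root of uniform type produces a given typed class $\fa$ of that shape with probability $\frac12b_\fa|\Aut\bar\fa|/|\Aut\fa|=\lambda_\fa/\lambda_{\bar\fa}$. By Poisson thinning, independent broadcasts on the components turn the untyped Poisson law into $\mathrm{Po}$.

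It follows that the law of $Y$ in the BCMRT is within $C\sqrt\zeta$ of its law for the URT forest with unconditioned broadcasts. By Step 1, this remains true when that forest is conditioned to be good.

\smallskip
\emph{Step 4: conditioning on balance.} Fix a good $F$ with $m'\ge m/2$ isolated nodes, and let $M_0$ be the sum of the types of the other nodes. Then $|M_0|\le m'$, and $M_0$ has the parity of $m'$. Conditioning on $M=0$ reweights the types of the non-isolated nodes by a factor proportional to
\[
f=\binom{m'}{(m'+M_0)/2}\Big/\binom{m'}{\lceil m'/2\rceil}.
\]
Writing $f$ as a product of ratios of consecutive binomial coefficients gives $0\le1-f\le M_0^2/(2m')\le M_0^2/m$. The Hellinger distance between the laws before and after reweighting is
\[
\big\|1-\sqrt f/\|\sqrt f\|_2\big\|_2\le2\|1-\sqrt f\|_2\le2\|1-f\|_2 .
\]
The components $\cC$ contribute independent symmetric terms to $M_0$. Hence
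\[
\E[M_0^4\mid F]\le3\Big(\sum_{|\cC|\ge2}|\cC|^2\Big)^2\le12K^2e(F)^2 .
\]
The squared distance is thus at most $C(e(F)/m)^2$. Averaging over good $F$ and using~\eqref{eq:edges} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
First, $Z_F\ge c/\sqrt m$. Indeed, in the notation of Step 4, $M_0$ is centred with variance at most $Km$. So $|M_0|\le\min(m',\sqrt{2Km})$ with probability at least $1/2$. In that case the $m'$ isolated nodes have sum $-M_0$ with probability at least $c/\sqrt m$.

The components $\cC$ of $F$ behave independently. For each of them, the types $(y,y')$ of its old parent in the two colourings have law $(1+Ryy')/4$. Let $M_\cC$, $M'_\cC$ and $\Delta_\cC$ be the contributions of $\cC$ to $M$, $M'$ and $\Delta=\langle\tau,\tau'\rangle$. With $d_v$ the depth of $v$ in $F$, Hoeffding's lemma gives
\[
\E e^{s\Delta}\le e^{s\mu+Kms^2/2},\qquad\mu=\E\Delta=R\sum_v\theta^{2(d_v+1)},
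\]
and $|\mu|\le\theta^2m|R|$. It remains to prove that
\begin{equation}\label{eq:Phi}
\Phi(s,R):=\frac{\E[\ind\{M=M'=0\}e^{s\Delta}]}{Z_F^2\,\E e^{s\Delta}}\le e^{CR^2+Cms^2}.
\end{equation}
By Fourier inversion,
\[
\Phi(s,R)=\frac1{4\pi^2Z_F^2}\int_{[-\pi,\pi]^2}\prod_\cC\varphi_\cC(\omega;s,R)\,d\omega,\qquad\varphi_\cC=\frac{\E e^{i\omega_1M_\cC+i\omega_2M'_\cC+s\Delta_\cC}}{\E e^{s\Delta_\cC}}.
\]
The parities of $M_\cC$ and $M_\cC'$ are fixed, so $|\varphi_\cC|$ is $\pi$-periodic in each coordinate of $\omega$. We only need to bound it on $[-\pi/2,\pi/2]^2$. There are finitely many possible shapes for $\cC$, so all constants below are uniform.

At $s=R=0$, the variables $M_\cC$ and $M_\cC'$ are independent. Since $q>0$, each takes two values at distance $2$ with positive probability. Hence $|\varphi_\cC(\omega;0,0)|\le1-2c|\omega|^2$. The expectations defining $\varphi_\cC$ are finite sums, so $\varphi_\cC$ extends analytically to complex $s,R$ near $0$. Their weights are invariant under flipping all types in both replicas. Thus $\varphi_\cC-1$ is a finite combination of the functions $\cos(\omega_1M_\cC+\omega_2M'_\cC)-1$, with coefficients analytic in $(s,R)$, and
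\[
|\varphi_\cC(\omega;s,R)-\varphi_\cC(\omega;0,0)|\le C(|s|+|R|)|\omega|^2 .
\]
So there is $\delta>0$ such that $|\varphi_\cC|\le1-c|\omega|^2$ on the complex polydisc $|s|,|R|\le\delta$. There are at least $m/K$ components, so $|\Phi|\le C/(mZ_F^2)\le C$ on this polydisc.

By independence, $\Phi(0,0)=1$. Flipping the second replica shows that $\Phi(-s,-R)=\Phi(s,R)$, so the gradient of $\Phi$ vanishes at $0$. Cauchy's estimates now give $|\Phi-1|\le C(|s|^2+|R|^2)$ on the polydisc. This proves~\eqref{eq:Phi} for real $|s|,|R|\le\delta$.

Suppose next that $|s|\le\delta<|R|\le1$. For an isolated node, the tilted law of $(\tau_v,\tau'_v)$ is proportional to $(1+\theta^2R\tau_v\tau'_v)e^{s\tau_v\tau_v'}$. As $\theta<1$, it gives mass at least $c$ to each of the four values, so again $|\varphi_\cC|\le1-c|\omega|^2$. There are at least $m/2$ isolated nodes, and the other components satisfy $|\varphi_\cC|\le1$. Therefore $\Phi\le C\le e^{CR^2/\delta^2}$.

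Finally, if $|s|>\delta$, then $\Phi\le Z_F^{-2}\le Cm\le e^{Cms^2/\delta^2}$.
\end{proof}

\section{Testing and clustering in unlabelled BCMRT}\label{sec:unlab}

We now observe only the shape $T_n$ of the tree with $2n$ nodes, with or without its root edge. A \emph{clustering procedure} receives this tree, with its nodes in random order, and outputs a vector $\hat\sigma\in\{-1,1\}^{2n}$.

\begin{theorem}\label{thm:unlab}
In both the rooted and the unrooted unlabelled settings, the following holds for every $q\in(0,1/2]$.
\begin{enumerate}
\item[$(i)$] The laws of $T_n$ under the BCMRT$(q)$ and under the URT are mutually contiguous. In particular, $\liminf_n\bR^\star_{q_0,q_1}>0$ for all $0<q_0<q_1\le1/2$, and no estimator is consistent at two distinct positive values of $q$.
\item[$(ii)$] If $\sigma$ is the vector of true types, then every clustering procedure satisfies $\langle\hat\sigma,\sigma\rangle/(2n)\to0$ in probability.
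\end{enumerate}
\end{theorem}

For the contiguity of the URT with respect to the BCMRT, we need a typical URT to be a possible outcome of the BCMRT.

\begin{lemma}\label{lem:support}
With probability tending to $1$, the URT on $2n$ nodes has a labelling that uses each of $1,\dots,n$ twice, gives the label $1$ to the first two nodes, and increases strictly away from the edge between them.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Delete the first two nodes. Then repeatedly delete the roots of the two largest remaining trees, and give them the next label. We must check that we are never left with a single tree.

Suppose that $2l$ nodes remain and that no tree has more than $l$ nodes. Then there are at least two trees, and the third largest has at most $2l/3<l$ nodes. So after the step no tree has more than $l-1$ nodes, and by induction the procedure succeeds.

Suppose instead that one tree has more than half of the remaining nodes. After the step, any tree with this property hangs from the root of that tree. This phase therefore lasts at most as many steps as the height of the URT. Throughout it the large tree stays on one side of the root edge, and each step deletes at most one node from the other side. So it suffices that both sides have more nodes than the height plus one. The size of one side is uniform on $\{1,\dots,2n-1\}$ by P\'olya's urn, and the height divided by $\log n$ converges to $e$ almost surely~\cite{Pit}.
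\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unlab}]
It is enough to treat the rooted setting. If one of the claims fails, it fails along a sequence $(n_i)$ with $n_{i+1}\ge2n_i$. By~\eqref{eq:rho}, such a sequence is contained in an admissible schedule, and each $T_{n_i}$ is then a function of the observations.

For $(i)$, suppose that the events $\{T_{n_i}\in\cE_i\}$ have vanishing probability under one model and probability at least $c>0$ under the other. Passing to a further subsequence, we may assume that the first probabilities are summable. Let $\cE$ be the event that $T_{n_i}\in\cE_i$ infinitely often. It has probability $0$ under the first model and at least $c$ under the second.

If the first model is the URT, this contradicts $\bP_q\ll\bU$. If it is the BCMRT, delete $t_1,\dots,t_{j-1}$ from the schedule, which does not affect $\cE$. By Lemma~\ref{lem:support}, the observation at time $t_j$ is then feasible with $\bU$-probability $1-o(1)$ as $j\to\infty$. By~\eqref{eq:reverse}, $\bU(\cE)\le\delta_j'+o(1)$, again a contradiction. The remaining statements in $(i)$ follow because mutual contiguity is transitive.

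For $(ii)$, the input of the procedure at time $t_J$ can be simulated from $G_0,\dots,G_{J-1}$ and independent randomness. Fix a large $j$. Condition on this randomness and on the history up to time $t_j$, and let $\sigma^{(j)}$ be the colouring at that time. Run the auxiliary process from there, and let $\bar\sigma$ be its colouring at time $t_J$. By the Cauchy--Schwarz inequality, \eqref{eq:replica} and~\eqref{eq:L2}, the expectation of $\langle\hat\sigma,\bar\sigma\rangle^2/N_J^2$ is
\begin{align*}
\frac1{N_J^2}\,\E_{\tilde U_j}\Big\langle\hat\sigma\otimes\hat\sigma,\sum_{\bar\sigma}L^{\sigma^{(j)}}(\bar\sigma)\,\bar\sigma\otimes\bar\sigma\Big\rangle
&\le\Big(\cK_j\cdots\cK_{J-1}\big[W^2/N_J^2\big](\sigma^{(j)},\sigma^{(j)})\Big)^{1/2}\\
&\le\Big(j\,\rho_{\theta^2}(N_J)\,e^{\delta_j(1+N_j)}\Big)^{1/2}.
\end{align*}
This tends to $0$ as $J\to\infty$. By~\eqref{eq:tv}, the corresponding expectation for the BCMRT has upper limit at most $\delta_j$. Letting $j\to\infty$ completes the proof.
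\end{proof}

\begin{remark}
The assumption $q>0$ is necessary. For $q=0$, the root edge splits $T_n$ into two equal parts. In the URT on $2n$ nodes, the expected number of edges with this property is $2/(n+1)$. By Theorem~\ref{thm:unlab}, the probability that such an edge exists therefore vanishes for every $q\in(0,1/2]$. So two values $q_0<q_1\le1/2$ can be tested with vanishing risk from the unlabelled tree if and only if $q_0=0$.
\end{remark}

\end{document}
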